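\documentclass[11pt,reqno]{amsproc}
\usepackage{amsmath,amsthm,amssymb,times}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\p}{\partial}
\newcommand{\nl}{\mathrm{nl}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Dt}{\mathrm D_t}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\dy}{\,\mathrm dy}
\newcommand{\dz}{\,\mathrm dz}
\newcommand{\dt}{\,\mathrm dt}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}

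\begin{document}

\title[A single higher entropy]{A single higher entropy for compressible models\\ with local and non-local dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the continuation criterion of Constantin, Drivas and Shvydkoy: one-dimensional compressible flows with local, non-local or hybrid dissipation keep their regularity until vacuum forms. The original argument climbs a hierarchy of entropies. We show that the top entropy, suitably written in the mass coordinate, obeys an exact three-term balance which closes directly on the energy and Bresch--Desjardins bounds. The same proof covers all pressure exponents $\gamma>0$ and viscosity exponents $\alpha\ge0$, and lowers the threshold for purely non-local dissipation from $5/3$ to $3/2$.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the following system on $\T=\R/2\pi\mathbb Z$:
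\begin{align}
&\p_t\rho+\p_x(\rho u)=0,\label{e:mass}\\
&\p_t(\rho u)+\p_x(\rho u^2)=-\p_xp(\rho)+\cD+\rho f.\label{e:mom}
\end{align}
The dissipation has an alignment part and a viscous part,
\[
\cD=c_\nl\,\rho\,[\cL^s(\rho u)-u\cL^s\rho]+c_\loc\,(\mu(\rho)u_x)_x,\qquad \cL^s=-(-\p_{xx})^{s/2},\quad 0<s<2,
\]
where $c_\nl,c_\loc\ge0$ are not both zero. Its order is $\sigma=2$ if $c_\loc>0$, and $\sigma=s$ otherwise. The constitutive laws are
\[
p(\rho)=c_p\rho^\gamma,\qquad \mu(\rho)=c_\mu\rho^\alpha,\qquad c_p,c_\mu,\gamma>0,\quad\alpha\ge0 .
\]

For $c_\nl=0$ these are the barotropic Navier--Stokes equations with degenerate viscosity. Mellet and Vasseur \cite{MV} obtained global strong solutions for $\alpha<1/2$, $\gamma>1$ from the Bresch--Desjardins entropy \cite{BD}. Constantin, Drivas, Nguyen and Pasqualotto \cite{CDNP} showed, for a wide range of exponents, that a singularity requires vacuum. For $c_\loc=0$ one has the Euler-alignment system. Its pressureless theory rests on a conserved quantity found in \cite{CCTT} and exploited for singular kernels in \cite{ST,DKRT}. For local and small-data results with pressure, see \cite{CTT,BMTX,CJ}.

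Constantin, Drivas and Shvydkoy \cite{CDS} treated both models and their hybrids together, and proved a no-vacuum continuation criterion for large solutions. Our purpose is to simplify its proof. We say that a solution is of class $\cS^m(T)$ if $\rho>0$ on $\T\times[0,T]$ and
\[
u\in L^\infty(0,T;H^{m+1-\sigma})\cap L^2(0,T;H^m),\qquad
\rho\in L^\infty(0,T;H^m)\cap L^2(0,T;H^{m+\sigma/2}).
\]
Throughout, $m\ge2$ is an integer and $f\in L^\infty(\R^+;H^m)$.

\begin{theorem}[Continuation Criterion]\label{t:main}
Let $\sigma>3/2$ and $0<T^*<\infty$. Let $(u,\rho)$ be a solution of \eqref{e:mass}--\eqref{e:mom} which is of class $\cS^m(T)$ for each $T<T^*$ and satisfies
\begin{equation}\label{e:novac}
\underline\rho:=\inf_{\T\times[0,T^*)}\rho>0 .
\end{equation}
Then it is of class $\cS^m(T^*)$, and it extends to a solution of class $\cS^m(T)$ for some $T>T^*$.
\end{theorem}

\begin{remark}
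This contains \cite[Theorem 1.1]{CDS}. There the purely non-local model requires $s>5/3$. The models with $c_\loc>0$ require $\gamma>1$, or $\alpha>1/2$, or an alignment term with $s>3/2$. The estimate of order $m$ uses $f\in L^\infty C^m$. Membership in $\cS^m(T)$ for $T<T^*$ is what is meant by a local solution in \cite[Sections 3 and 4]{CDS}, and it cannot be dropped; see Remark \ref{r:data}.
\end{remark}

As in \cite{MV,CDS}, global solutions follow when the viscosity is only mildly degenerate. The quantity $Q$ below is defined in \eqref{e:Q}.

\begin{corollary}[Global Existence]\label{c:global}
Let $c_\loc>0$ and $0\le\alpha<1/2$. If $\rho_0>0$ and $\rho_0,\ u_0+Q(\rho_0)\in H^m$, then there is a global solution with data $(u_0,\rho_0)$, of class $\cS^m(T)$ for every $T$.
\end{corollary}

The proof in \cite{CDS} passes through entropies $\cH_0,\cH_1,\cH_2,\dots$. Each has its own list of residual terms, which are estimated one by one with the help of the previous level. We go from level $0$ to level $m$ in one step, using two observations.
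\begin{enumerate}
\item The potential part of the entropy should be built from $(\rho^{-1}\p_x)^m\rho^{-1}$ in place of $\p_x^m\rho$. Then no transport commutators arise, and the balance has the same three terms for every $m$.
\item All products of derivatives of the density can be estimated at once by counting powers of one number, the frequency $\lambda$ in \eqref{e:lambda}.
\end{enumerate}
We take from \cite{CDS} the unified effective velocity, the basic bounds \eqref{e:basic}--\eqref{e:Qloc}, the leading part of the entropy, and the symmetrization of the non-local dissipation. All are derived below, as is the local existence result needed to pass $T^*$. For viscous fluids, the use of the effective velocity in the mass coordinate is classical. It goes back to Kanel' \cite{K}; see \cite{BH,CKV} for recent instances.

We write $|\cdot|_2,|\cdot|_\infty$ for Lebesgue norms, and $\|\cdot\|_r$ for the $H^r(\T)$ norm with Fourier weight $(1+k^2)^{r/2}$. With $\delta b=b(x)-b(z)$ and $\phi_s>0$ the kernel of $\cL^s$, we have
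\begin{equation}\label{e:sym}
-\int b\,\cL^s\tilde b\dx=\frac12\iint\phi_s(x-z)\,\delta b\,\delta\tilde b\dx\dz .
\end{equation}

\section{Single Entropy Method}\label{s:method}

Let $\Dt=\p_t+u\p_x$ and $\psi'(r)=\mu(r)/r$. Define
\begin{equation}\label{e:Q}
Q=c_\nl Q_\nl+c_\loc Q_\loc,\qquad Q_\nl=\p_x^{-1}\cL^s\rho,\qquad Q_\loc=\rho^{-1}\psi(\rho)_x,\qquad X=u+Q,
\end{equation}
where $Q_\nl$ has mean zero. The mass $\cM=\int\rho\dx$ is conserved, and $\mathrm dy=\rho\dx-\rho u\dt$ defines the mass coordinate $y\in\R/\cM\mathbb Z$. The partial derivatives in the variables $(y,t)$ are $\p_y=\rho^{-1}\p_x$ and $\Dt$, so these two operators commute. Equation \eqref{e:mass} gives $\Dt\psi(\rho)=-\mu u_x$ and $\p_tQ_\nl=-\cL^s(\rho u)$, whence $\Dt Q=-\cD/\rho$. With $v=1/\rho$, the system is therefore equivalent to
\begin{equation}\label{e:psys}
\Dt v=X_y-Q_y,\qquad \Dt X=-p_y+f=\kappa v_y+f,\qquad \kappa:=\rho^2p'(\rho)>0 .
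\end{equation}
We regard $\kappa$ as a function of $v$, so that $\Dt\kappa=\kappa'(v)(X_y-Q_y)$.

We first add the energy to the Bresch--Desjardins entropy. Let $\Pi(v)\ge0$ solve $\Pi''=\kappa$, $\Pi(1)=\Pi'(1)=0$. Since $\ddt\int\Pi\dy=\int up_y\dy$, the quantity $\cE=\int(\frac12u^2+\frac12X^2+2\Pi)\dy$ satisfies
\begin{equation}\label{e:E}
\ddt\cE=\int u\cD\dx-\int Q\,p(\rho)_x\dx+\int(u+X)f\dy .
\end{equation}
By \eqref{e:sym},
\[
\int u\cD\dx=-\frac{c_\nl}2\iint\phi_s\,\rho(x)\rho(z)(\delta u)^2\dx\dz-c_\loc\int\mu u_x^2\dx\le0,
\]
and for every smooth increasing function $F$,
\begin{equation}\label{e:mono}
\int Q_\nl\,F(\rho)_x\dx=\frac12\iint\phi_s\,\delta F(\rho)\,\delta\rho\dx\dz\ge0 .
\end{equation}
Also $Q_\loc\,p(\rho)_x\ge0$, and the force term in \eqref{e:E} is at most $C(1+\cE)$. On any finite interval of existence $[0,T^*)$, Gr\"onwall's lemma gives
\begin{equation}\label{e:basic}
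\sup_{t<T^*}\int\rho\,(X^2+Q^2)\dx+\int_0^{T^*}\!\!\int Q\,p(\rho)_x\dx\dt<\infty .
\end{equation}
Taking $F=\psi$ in \eqref{e:mono} shows that $\int\rho Q_\nl Q_\loc\dx\ge0$. Hence
\begin{equation}\label{e:Qloc}
\sup_{t<T^*}\int\rho\,Q_\loc^2\dx<\infty\qquad\text{if }c_\loc>0 .
\end{equation}
Neither bound uses \eqref{e:novac}.

We now go directly to order $m$. Put $V=\p_y^mv$ and $Z=\p_y^mX$. Differentiating \eqref{e:psys}, we get
\begin{equation}\label{e:VZ}
\Dt V=Z_y-\p_y^{m+1}Q,\qquad \Dt Z=(\kappa V)_y+G,\qquad G:=\p_y\big[\p_y^{m-1}(\kappa v_y)-\kappa V\big]+\p_y^mf .
\end{equation}
Our entropy is
\[
\cH=\frac12\int(Z^2+\kappa V^2)\dy .
\]
Since $Z(\kappa V)_y+\kappa VZ_y$ is a derivative, its balance reads
\begin{equation}\label{e:H}
\ddt\cH=\int ZG\dy+\frac12\int\kappa'\,(X_y-Q_y)\,V^2\dy-\int\kappa V\,\p_y^{m+1}Q\dy .
\end{equation}

Only the form of these terms will matter. Let $P_n$ stand for any finite sum of monomials
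\[
q(\rho)\,\p_x^{j_1}\rho\cdots\p_x^{j_\ell}\rho,\qquad q\in C^\infty(0,\infty),\quad 1\le j_i\le m,\quad j_1+\dots+j_\ell=n ,
\]
with $P_0=q(\rho)$. Thus $P_nP_{n'}=P_{n+n'}$, and $\p_xP_n=P_{n+1}$ provided $\p_x^m\rho$ does not occur in $P_n$. By induction, for any function $b$,
\begin{equation}\label{e:chain}
\p_y^nb=\rho^{-n}\p_x^nb+\sum_{k=1}^{n-1}P_{n-k}\,\p_x^kb,\qquad 1\le n\le m+1 .
\end{equation}
In particular, $V$ is a $P_m$ in which $\p_x^m\rho$ has coefficient $-\rho^{-m-2}$. The bracket in \eqref{e:VZ} is a $P_m$ from which $\p_x^m\rho$ cancels, so
\begin{equation}\label{e:G}
G=P_{m+1}+\sum_{k=1}^mP_{m-k}\,\p_x^kf .
\end{equation}

Let us check that these computations are valid in the class $\cS^m(T)$. The equations show that $\rho,u$ are continuous and that $\rho,u,Q\in H^1(\T\times(0,T))$. So the change of variables is $C^1$, and \eqref{e:psys}, \eqref{e:E} hold. The spaces $H^r$, $0\le r\le1$, are the same in $x$ and in $y$. From \eqref{e:chain} and \eqref{e:G} we read off
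\[
Z,G\in L^2L^2,\quad V\in L^\infty L^2\cap L^2H^{\sigma/2},\quad \p_y^mQ\in L^2H^{1-\sigma/2},\quad \Dt\kappa\in L^2L^\infty,\quad\kappa_y\in L^\infty L^\infty .
\]
Thus the right side of \eqref{e:H} is in $L^1(0,T)$, its last term being a pairing of $H^{\sigma/2}$ with $H^{-\sigma/2}$. Mollify \eqref{e:VZ} in $y$. The balance for $(V^\varepsilon,Z^\varepsilon)$ has one extra term, $\int Z^\varepsilon\,((\kappa V)^\varepsilon-\kappa V^\varepsilon)_y\dy$. By Friedrichs' lemma, the second factor is bounded in $L^2$ by $C|\kappa_y|_\infty|V|_2$ and tends to zero in $L^2$. So the derivatives of the mollified entropies converge in $L^1(0,T)$ to the right side of \eqref{e:H}. Their values converge for every $t$ to $\cH(t)\in[0,\infty]$, which is finite almost everywhere. Hence $\cH$ is finite and absolutely continuous on $[0,T]$, and \eqref{e:H} holds.

\begin{remark}\label{r:data}
In particular $\cH(0)<\infty$, so every solution of class $\cS^m(T)$ has $X(0)\in H^m$. This condition on the data should be added to the existence statements of \cite{CDS}. It also shows that a ``local solution'' in the continuation criterion cannot mean merely one with values in $H^{m+1-\sigma}\times H^m$. For example, take $c_\nl=0$, $m\ge3$, $u_0=0$ and $0<\rho_0\in H^m\setminus H^{m+1}$. The local solution constructed in \cite{CDNP} is continuous in $H^m\times H^m$, but it lies in no $\cS^m(T)$.
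\end{remark}

\section{Local and Global Existence}

The necessary condition of Remark \ref{r:data} is also sufficient.

\begin{proposition}[Local Existence]\label{p:local}
Let $\sigma>3/2$, $\rho_0>0$ and $\rho_0,\ u_0+Q(\rho_0)\in H^m$. Then for some $\tau>0$ there is a solution of class $\cS^m(\tau)$ with data $(u_0,\rho_0)$.
\end{proposition}

The proof reuses the estimates of the next section and is given at its end. We dispose of the corollary first.

\begin{proof}[Proof of Corollary \ref{c:global}]
Take a maximal extension of the local solution, and suppose that its lifespan $T^*$ is finite. By \eqref{e:Qloc}, $(\rho^{\alpha-1/2})_x$ is bounded in $L^2$. Since $\max_x\rho\ge\cM/2\pi$ and $\alpha<1/2$, the minimum of $\rho^{\alpha-1/2}$ is bounded, and hence so is its maximum. This gives \eqref{e:novac}, and Theorem \ref{t:main} contradicts maximality.
\end{proof}

\section{Continuation in the absence of vacuum}

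We now prove Theorem \ref{t:main}. All constants are independent of $t<T^*$.

\subsection{The basic balance and its consequences}
We claim that
\begin{equation}\label{e:low}
\rho\in L^\infty(0,T^*;H^{\sigma-1})\cap L^2(0,T^*;H^{\sigma/2}).
\end{equation}

\noindent\textbf{Case $c_\loc=0$.} By \eqref{e:novac} and \eqref{e:basic}, $Q_\nl$ is bounded in $L^2$. Together with conservation of mass, this bounds $\rho$ in $H^{s-1}\subset L^\infty$. Then $p'\ge c>0$ on the range of $\rho$. So \eqref{e:basic} and \eqref{e:mono} with $F=p$ give $\rho\in L^2H^{s/2}$.

\smallskip
\noindent\textbf{Case $c_\loc>0$.} We have $|(\log\rho)_x|\le\rho|Q_\loc|/\mu(\underline\rho)$, which is bounded in $L^1$ by \eqref{e:Qloc} and the Cauchy--Schwarz inequality. Since $\min_x\rho\le\cM/2\pi$, the density is bounded above. Now \eqref{e:Qloc} bounds $\rho$ in $H^1$, which is \eqref{e:low} for $\sigma=2$.

\subsection{Counting derivatives of the density}
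This subsection does not use the equations. Let $\rho\in H^{m+\sigma/2}$ satisfy
\begin{equation}\label{e:K}
\rho\ge1/K,\qquad\|\rho\|_{\sigma-1}\le K .
\end{equation}
Constants may depend on $K$, $m$, the parameters of the model and the coefficients $q$. As $\sigma-1>1/2$, every $q(\rho)$ is bounded. Set $\beta=\sigma-\frac32>0$ and
\begin{equation}\label{e:lambda}
g=\|\rho\|_{\sigma/2}\gtrsim1,\qquad N=\|\rho\|_{m+\sigma/2},\qquad\lambda=(N/g)^{1/m}\ge1 .
\end{equation}

\begin{lemma}[Counting]\label{l:count}
Under \eqref{e:K}:
\begin{enumerate}
\item[(a)] $|P_n|_\infty\lesssim\lambda^n$;
\item[(b)] $|P_n|_2\lesssim g^2\lambda^{n-1-\beta}$ if each monomial has $\ell\ge2$, which is automatic for $n>m$;
\item[(c)] $|\p_x^kQ|_2\lesssim\lambda^k$ for $1\le k\le m$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $r\mapsto\log\|\rho\|_r$ is convex. It agrees with the affine function $\log(g\lambda^{r-\sigma/2})$ at $r=\sigma/2$ and at $r=m+\sigma/2$. So it lies below that function between these points, and above it elsewhere. At $r=\sigma-1\le\sigma/2$ we get $g\lambda^{\sigma/2-1}\le K$. Therefore
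\begin{equation}\label{e:L2}
\|\rho\|_r\le g\lambda^{r-\sigma/2}\le K\lambda^{r+1-\sigma},\qquad \sigma/2\le r\le m+\sigma/2 .
\end{equation}
Agmon's inequality $|b|_\infty\lesssim|b|_2^{1-1/\sigma}\|b\|_{\sigma/2}^{1/\sigma}$ then gives
\begin{equation}\label{e:Linf}
|\p_x^j\rho|_\infty\lesssim g\lambda^{j+1/2-\sigma/2}\le K\lambda^{j-\beta},\qquad1\le j\le m ,
\end{equation}
and (a) follows. For (b), bound one factor in $L^2$ by $g\lambda^{j_1-\sigma/2}$, a second in $L^\infty$ by $g\lambda^{j_2+1/2-\sigma/2}$, and the others by (a).

For (c), we have $|\p_x^kQ_\nl|_2\lesssim\|\rho\|_{k+\sigma-1}\lesssim\lambda^k$. If $c_\loc>0$, then $\sigma=2$, $g\le K$, and
\begin{equation}\label{e:dQ}
\p_x^kQ_\loc=\mu\rho^{-2}\,\p_x^{k+1}\rho+P_{k+1},
\end{equation}
with $\ell\ge2$ in each monomial of $P_{k+1}$. Apply \eqref{e:L2} and (b).
\end{proof}

\begin{lemma}[Dissipation]\label{l:diss}
Assume \eqref{e:K}, and let
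\[
I=\sum_{k=1}^{m+1}\int P_{2m+1-k}\,\p_x^kQ\dx .
\]
Suppose that in the term $k=m+1$ the coefficient $w(\rho)$ of $\p_x^m\rho$ in $P_m$ is given by a positive function $w$. Then $I\le C-cN^2$ with $c>0$.
\end{lemma}

\begin{proof}
By (b) and (c), each term with $k\le m$ is $O(g^2\lambda^{2m-\beta})=O(N^2\lambda^{-\beta})$. In the term $k=m+1$, the monomials not containing $R:=\p_x^m\rho$ reduce to the case $k=m$ after an integration by parts. This leaves $J=\int w(\rho)R\,\p_x^{m+1}Q\dx$.

If $c_\loc=0$, then $J=c_\nl\int wR\,\cL^sR\dx$. Use \eqref{e:sym} with $\delta(wR)=w(\rho(x))\,\delta R+R(z)\,\delta w$ and $|\delta w|\lesssim|\delta\rho|$. The Cauchy--Schwarz inequality and \eqref{e:Linf} give
\[
J\le-c\|R\|_{\dot H^{\sigma/2}}^2+C|R|_\infty\,gN\le-c\|R\|_{\dot H^{\sigma/2}}^2+CN^2\lambda^{-\beta}.
\]

If $c_\loc>0$, then $J=-\int wR_x\,\p_x^mQ\dx+\int P_{m+1}\,\p_x^mQ\dx$. By \eqref{e:dQ}, (b) and \eqref{e:L2}, the $L^2$ norm of $\p_x^mQ-c_\loc\,\mu\rho^{-2}R_x$ is $O(\lambda^{m-\beta}+\lambda^{m+s-2})$. Since $\lambda^m\lesssim N$,
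\[
J\le-c|R_x|_2^2+CN^2\lambda^{-\eta},\qquad\eta:=\min(\beta,2-s)>0 .
\]

In both cases $N^2\lesssim1+\|R\|_{\dot H^{\sigma/2}}^2$, so $I\le C-cN^2+CN^2\lambda^{-\eta}$. By \eqref{e:L2}, $N\le K\lambda^{m+1}$. The last term is thus $O(N^{2-\eta/(m+1)})$, and Young's inequality absorbs it.
\end{proof}

\subsection{The $\cH$-entropy: closing the estimate}
By \eqref{e:novac} and \eqref{e:low}, condition \eqref{e:K} holds uniformly on $[0,T^*)$, and $g\in L^2(0,T^*)$. In particular the $L^2$ norms in $x$ and in $y$ are comparable.

By \eqref{e:chain} and $\mathrm dy=\rho\dx$, the terms of \eqref{e:H} that contain $Q$ form an expression $I$ as in Lemma \ref{l:diss}, with $w=\kappa\rho^{-2m-2}>0$. They contribute at most $C-cN^2$. For the others, Lemma \ref{l:count} and \eqref{e:G} give
\[
|G|_2\lesssim g^2\lambda^m,\qquad|V^2|_2\lesssim g^2\lambda^{2m-1}.
\]
Interpolation in the variable $y$ and \eqref{e:basic} give $|X_y|_2\lesssim|X|_2^{1-1/m}|Z|_2^{1/m}\lesssim|Z|_2^{1/m}$. By Young's inequality,
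\[
\int\Big(ZG+\frac12\kappa'X_yV^2\Big)\dy\le Cg^2\big(\lambda^m|Z|_2+\lambda^{2m-1}|Z|_2^{1/m}\big)\le\varepsilon g^2\lambda^{2m}+C_\varepsilon\,g^2|Z|_2^2 .
\]
Since $g\lambda^m=N$, a small $\varepsilon$ yields
\begin{equation}\label{e:final}
\ddt\cH+cN^2\le C+Cg^2\,\cH .
\end{equation}
By Gr\"onwall's lemma, $\cH$ is bounded on $[0,T^*)$ and $N\in L^2(0,T^*)$.

Thus $X$, $v$ and $\rho=1/v$ are bounded in $H^m$ as functions of $y$. It follows that $\p_x=\rho\,\p_y$ is uniformly bounded from $H_y^k$ to $H_y^{k-1}$ for $1\le k\le m$. In the original variable we obtain
\begin{equation}\label{e:top}
\rho,\,X\in L^\infty(0,T^*;H^m),\qquad\rho\in L^2(0,T^*;H^{m+\sigma/2}).
\end{equation}
By \eqref{e:Q} and Lemma \ref{l:count}(c), $Q\in L^\infty H^{m+1-\sigma}\cap L^2H^m$. The same then holds for $u=X-Q$. These are all the bounds required for $\cS^m(T^*)$.

\subsection{Restarting the solution}
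What remains is the usual construction for symmetric systems, cf.\ \cite{M}. Let $a=\sqrt{p'(\rho)}$, and let $\theta=\theta(\rho)$ satisfy $\theta'=a/\rho$. In terms of $U=(\theta,X)$, system \eqref{e:psys} reads
\begin{equation}\label{e:symm}
\theta_t+u\theta_x+aX_x=aQ_x,\qquad X_t+uX_x+a\theta_x=f,\qquad u=X-Q .
\end{equation}

\begin{proof}[Proof of Proposition \ref{p:local}]
Project \eqref{e:symm} and its data $U_0$ onto the Fourier modes $|k|\le n$, with $n$ large, and let $U$ solve the resulting ODE. Put $Y=|U|_2^2+|\p_x^mU|_2^2$. Consider the times up to which $Y\le Y(0)+1$ and $\frac12\min\rho_0\le\rho\le2\max\rho_0$. There, uniformly in $n$, condition \eqref{e:K} holds, $\|Q\|_1\le C$, and hence $|U_t|_2\le C$.

For $m\ge2$, the Leibniz rule and $H^1\subset L^\infty$ give
\[
|[\p_x^m,b]U_x|_2+|b_x|_\infty|\p_x^mU|_2\lesssim\|b\|_m\|U\|_m .
\]
We apply this with $b=u$ and $b=a$. By the symmetry of the left side of \eqref{e:symm},
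\[
Y'\le C(1+\|u\|_m)+2\int\p_x^m\theta\;\p_x^m(aQ_x)\dx .
\]
Here $\|u\|_m\lesssim N$ by Lemma \ref{l:count}(c), and Lemma \ref{l:diss} applies to the integral with $w=a^2/\rho$. So $Y'+cN^2\le C$. Interpolation between $L^2$ and $H^1$ also gives $|U(t)-U(0)|_\infty\le Ct^{1/2}$. The assumed bounds therefore persist on an interval $[0,\tau]$ independent of $n$, and $\int_0^\tau N^2\dt\le C$.

By the Arzel\`a--Ascoli theorem, a subsequence converges in $C([0,\tau];H^r)$ for all $r<m$. Then $U$, $U_x$ and $Q$ converge uniformly, and $Q_x$ converges weakly in $L^2$. The limit solves \eqref{e:symm} and satisfies \eqref{e:top} on $[0,\tau]$. Hence it gives a solution of class $\cS^m(\tau)$.
\end{proof}

Return to the solution of Theorem \ref{t:main}. By \eqref{e:top} and \eqref{e:symm}, $U$ is bounded in $H^m$ and Lipschitz in time with values in $L^2$. So $(\rho,X)$ has a limit at $T^*$, which lies in $H^m\times H^m$ and satisfies $\rho\ge\underline\rho$. Proposition \ref{p:local}, started at time $T^*$, continues the solution. This proves Theorem \ref{t:main}. \qed

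\end{document}
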